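\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\card}[1]{\lvert#1\rvert}

\title{A Short Proof of the Mixed Connectivity Conjecture\\
of Beineke and Harary for Two Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Beineke and Harary proposed a version of Menger's Theorem for
separators consisting of $k$ vertices and $l$ edges. Johann, Krumke and
Streicher settled the case $l=2$: if $(k,2)$ is a connectivity pair for two
vertices, then they are joined by $k+1$ internally disjoint paths and a further
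path that shares no edge with these. We give a short proof of this theorem. It
consists of two extremal choices and relies on Menger's Theorem alone.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Menger's Theorem describes the connectivity between two vertices $s$ and $t$ in
terms of disjoint paths, provided that we delete only vertices or only edges.
Less is known when both may be deleted. Egawa, Kaneko and
Matsumoto~\cite{EKM91} obtained one such mixed theorem, which characterizes the
existence of several edge-disjoint systems of internally disjoint paths. An
older approach is due to Beineke and Harary~\cite{BH67}. In their terminology
$(k,l)$ is a \emph{connectivity pair} if deleting $k$ vertices and $l$ edges can
separate $s$ from $t$ and neither number can be lowered. The theorem they stated
for such pairs turned out to have a faulty proof, \textit{cf.}~Mader~\cite{Mad79}.
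It is now studied in the following stronger form, due to Enomoto and
Kaneko~\cite{EK94}.

\begin{conjecture*}[Beineke-Harary-Conjecture]
If two vertices have the connectivity pair $(k,l)$ with $l\geq 1$, then they are
joined by $k+l$ edge-disjoint paths, among which $k+1$ are internally disjoint.
\end{conjecture*}

Enomoto and Kaneko verified the conjecture whenever $k+l=q(k+1)+r$ for integers
$q$ and $r$ with $1\leq r\leq k+1$ and $q+r>k$. For $l=2$ this covers only
$k\leq 1$. Johann, Krumke and Streicher~\cite{JKS23} proved the case $l=2$ for
all $k$ and deduced the conjecture for graphs of treewidth at most~$3$. For the
complexity of finding mixed separators see Bonnet and Cabello~\cite{BC20}.

The only proof for $l=2$ that we know of is the one in~\cite{JKS23}. It builds
the additional path step by step, by an induction on the number of edges for a
statement with three terminals. Two cases arise, according to whether the
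current end of the path lies on some system of $k+1$ internally disjoint paths,
and three separate arguments about separators are needed to restore the
hypotheses.

Our contribution is a proof with no case distinction and no separator condition
to maintain. Instead of a path we take a maximal connected set around $s$ whose
edges can be spared. If this set misses $t$, then a single separator, chosen as
close to $t$ as possible, contradicts the hypothesis. Apart from being shorter,
the argument yields a greedy algorithm and the three-terminal statement
of~\cite{JKS23}.

Several ingredients have earlier sources. Extending the additional path while
the other $k+1$ paths are free to change is the idea of~\cite{JKS23}. Growing a
rooted subgraph and finding its next edge inside a minimal tight set is the
method of Lov\'asz's proof of Edmonds' branching theorem~\cite{Lov76}. Our
Lemma~\ref{lem:last} reflects the familiar lattice structure of separators,
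\textit{cf.}~\cite{Esc72}. We prove it directly by joining paths at a minimum
separator, as in Dirac's proof of Menger's Theorem~\cite{Dir66}.

\paragraph*{Outline} Section~\ref{sec:preliminaries} fixes the notation, and
Section~\ref{sec:pairs} extracts the one property of connectivity pairs that we
need. The proof is given in Section~\ref{sec:main}. In
Section~\ref{sec:extensions}, on which the proof does not depend, we record what
else the argument shows.

\section{Preliminaries}
\label{sec:preliminaries}

Graphs are finite and loopless, and parallel edges are allowed. We write $G[X]$
for the subgraph induced by $X$, and $G-X$ for the result of deleting $X$.
Throughout, $s$ and $t$ are distinct vertices and $m$ is a positive integer.

Distinct $s$-$t$ paths are \emph{internally disjoint} if any two of them have
only $s$ and $t$ in common. As in~\cite{JKS23}, the union of $m$ such paths is
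an \emph{$m$-skein}. A \emph{separator} is a set
$C\subseteq V(G)\setminus\{s,t\}$ that meets every $s$-$t$ path. Skeins and
separators always refer to $s$ and $t$. For $A\subseteq V(G)\setminus\{t\}$, an
\emph{$A$-$t$ path} is any path from a vertex of $A$ to $t$. An
\emph{$A$-$t$ $m$-fan} consists of $m$ such paths, any two of which have only
$t$ in common.

We use one external result, in two standard forms,
\textit{cf.}~\cite[Section~3.3]{Die00}.

\begin{theorem}[Menger's Theorem]
\label{thm:menger}
Let $G$ be a graph.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $s$ and $t$ are non-adjacent and $G$ contains no $m$-skein, then $G$
has a separator with fewer than $m$ vertices.
\item If $A\subseteq V(G)\setminus\{t\}$ and $G$ contains no $A$-$t$ $m$-fan,
then some set of fewer than $m$ vertices other than $t$ meets every $A$-$t$
path.
\end{enumerate}
\end{theorem}

\section{Connectivity Pairs and Small Disconnecting Pairs}
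\label{sec:pairs}

We follow the terminology of~\cite{JKS23}.

\begin{definition}[Disconnecting Pairs and Connectivity Pairs]
Let $W\subseteq V(G)\setminus\{s,t\}$ and $F\subseteq E(G)$. If $G-W-F$ has no
$s$-$t$ path, then $(W,F)$ is a \emph{disconnecting pair} of \emph{order}
$\card{W}$, \emph{size} $\card{F}$ and \emph{cardinality} $\card{W}+\card{F}$.

We say that $(k,l)$ is a \emph{connectivity pair} for $s$ and $t$ if some
disconnecting pair has order $k$ and size $l$, and every disconnecting pair of
order at most $k$ and size at most $l$ has cardinality $k+l$.
\end{definition}

The following routine consequence is also used in~\cite{JKS23}.

\begin{observation}
\label{obs:small}
If $(k,2)$ is a connectivity pair for $s$ and $t$, then every disconnecting pair
of cardinality at most $k+1$ consists of $k+1$ vertices and no edge.
\end{observation}
\begin{proof}
Otherwise some disconnecting pair $(W,F)$ has cardinality at most $k+1$ and
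order at most $k$. At most two edges join $s$ and $t$, because a disconnecting
pair of size $2$ exists. So as long as $\card{F}>2$, we can replace an edge of
$F$ by an endvertex other than $s$ and $t$. We arrive at a disconnecting pair of
cardinality at most $k+1$, order at most $k$ and size at most $2$, which the
definition excludes.
\end{proof}

\section{A Short Proof for Disconnecting Pairs of Size 2}
\label{sec:main}

This section proves the main theorem of~\cite{JKS23}.

\begin{theorem}[Johann, Krumke and Streicher]
\label{thm:main}
If $(k,2)$ is a connectivity pair for $s$ and $t$ in a graph $G$, then $G$
contains $k+2$ edge-disjoint $s$-$t$ paths, among which $k+1$ are internally
disjoint.
\end{theorem}

It is convenient to subdivide all edges, so that only vertices are ever deleted.
The additional path must then avoid the skein on a set $U$, the set of
subdividing vertices. The idea is to reserve a maximal connected set for this
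path. All neighbors of that set are then unavoidable for the skein, and the
following lemma turns them into a separator.

\begin{lemma}
\label{lem:last}
Let $H$ be a graph in which $s$ and $t$ are non-adjacent and which contains an
$m$-skein. Let $Z\subseteq V(H)\setminus\{s,t\}$ be a non-empty set of vertices,
each of which lies on every $m$-skein of $H$. Then $H$ has a separator of $m$
vertices that meets $Z$ and every $Z$-$t$ path.
\end{lemma}
\begin{proof}
For $z\in Z$, Menger's Theorem gives a separator of $H-z$ with fewer than $m$
vertices. Adding $z$ shows that $H$ has a separator with at most $m$ vertices
that meets $Z$. Among all such separators choose $C$ so that the vertex set $X$
of the component of $t$ in $H-C$ is minimal. Fix an $m$-skein. Its paths all
meet $C$, so $\card{C}=m$ and each of them contains exactly one vertex of $C$.
It remains to show that $X\cap Z=\emptyset$.

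Suppose that $z\in X\cap Z$. The parts of the $m$ paths from $s$ to $C$ avoid
$X$. A $C$-$t$ $m$-fan in $H[X\cup C]-z$ would extend them to an $m$-skein
without $z$, so there is no such fan. By Menger's Theorem, some set
$D\subseteq(X\cup C)\setminus\{t\}$ of fewer than $m$ vertices meets every
$C$-$t$ path in $H[X\cup C]-z$. Then $C'=D\cup\{z\}$ meets every $C$-$t$ path
in $H$, since such a path stays in $X$ after its last vertex in $C$. Thus $C'$
is a separator with at most $m$ vertices that meets $Z$. The component of $t$ in
$H-C'$ avoids $C$ and $z$, so it lies in $X\setminus\{z\}$. This contradicts the
choice of $C$.
\end{proof}

\begin{theorem}
\label{thm:vertex}
Let $G$ be a graph in which $s$ and $t$ are non-adjacent, and let
$U\subseteq V(G)\setminus\{s,t\}$. Assume that $G$ contains an $m$-skein and
that no separator of $m$ vertices meets $U$. Then $G$ contains an $m$-skein and
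an $s$-$t$ path that have no vertex of $U$ in common.
\end{theorem}
\begin{proof}
Choose a maximal set $R\subseteq V(G)$ such that $s\in R$, the graph $G[R]$ is
connected, and
\[
  H=G-(R\cap U)
\]
contains an $m$-skein. This is possible, as $\{s\}$ has these properties. If
$t\in R$, we take a skein in $H$ and a path in $G[R]$.

Suppose that $t\notin R$. Let $Z$ be the set of vertices outside $R$ with a
neighbor in $R$. It is non-empty because $G$ has an $s$-$t$ path. No vertex of
$Z$ can be added to $R$, so each of them belongs to $U$ and lies on every
$m$-skein of $H$. Let $C$ be the separator of $H$ given by
Lemma~\ref{lem:last}. After its last vertex in $R$, every $s$-$t$ path of $G$
continues as a $Z$-$t$ path in $H$ and therefore meets $C$. So $C$ is a
separator of $G$ with $m$ vertices that meets $Z\subseteq U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
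Obtain $G'$ from $G$ by subdividing every edge once, and let $U$ be the set of
new vertices. In $G'$ the vertices $s$ and $t$ are non-adjacent, and the
separators of $G'$ correspond to the disconnecting pairs of $G$. By
Observation~\ref{obs:small}, no separator of $G'$ has fewer than $k+1$ vertices,
and none with $k+1$ vertices meets $U$. Hence $G'$ contains a $(k+1)$-skein by
Menger's Theorem, and Theorem~\ref{thm:vertex} applies with $m=k+1$. In $G$, the
resulting skein and path have no edge in common.
\end{proof}

\section{Further Consequences of the Argument}
\label{sec:extensions}

The proof of Theorem~\ref{thm:vertex} uses only that no single neighbor can be
added to $R$. So $R$ can be grown greedily, in any order, and it always reaches
$t$. A vertex that is rejected once stays rejected, since $H$ only shrinks. The
paths of Theorem~\ref{thm:main} are therefore found with at most
$\card{E(G)}+1$ maximum flow computations.

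The set $R$ may also be grown from a vertex other than $s$. This gives the
three-terminal statement on which the induction in~\cite[Section~4]{JKS23} is
carried out.

\begin{theorem}[Johann, Krumke and Streicher]
\label{thm:three}
Let $r$ be a vertex of a graph $G$ that contains an $r$-$t$ path and a
$(k+1)$-skein. Assume that there are no sets
$W\subseteq V(G)\setminus\{r,s,t\}$ and $\emptyset\neq F\subseteq E(G)$ with
$\card{W}+\card{F}=k+1$ whose deletion separates both $r$ and $s$ from $t$. Then
$G$ contains a $(k+1)$-skein and an $r$-$t$ path with no edge in common.
\end{theorem}
\begin{proof}
Let $G'$ and $U$ be as above and let $m=k+1$. In $G'$ choose $R$ and $H$ as in
the proof of Theorem~\ref{thm:vertex}, but require $r\in R$ instead of $s\in R$.
If $t\in R$, we are done. Otherwise $Z$ is non-empty because of the $r$-$t$
path. As before we obtain a separator $C$ of $H$ with $m$ vertices that meets
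$U$, such that every $R$-$t$ path of $G'$ meets $C$ after its last vertex in
$R$. An $s$-$t$ path of $G'$ meets $R$ or lies in $H$, so $C$ meets all paths
from $r$ or $s$ to $t$. Moreover $r\notin C$. Indeed, each vertex of $C$ lies on
a path of a given $m$-skein of $H$ as its only vertex in $C$, whereas a path
through $r$ meets $C$ after $r$. Thus $C$ corresponds to sets $W$ and $F$ of the
excluded kind.
\end{proof}

Finally, Lemma~\ref{lem:last} and Theorem~\ref{thm:vertex} hold for digraphs with
the same proofs. There $X$ is the set of vertices from which $t$ can be reached
in $H-C$, every vertex of $R$ is required to be reachable from $s$ in $G[R]$,
and $Z$ is the set of out-neighbors of $R$ outside $R$.

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We derived the case $l=2$ of the Beineke-Harary-Conjecture from Menger's Theorem
by choosing a maximal connected set and a separator with a minimal $t$-side. The
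argument depends on the fact that the relevant separators are minimum, so that
each path of a skein meets them exactly once. For $l\geq 3$ the hypothesis also
concerns larger disconnecting pairs, and we do not know a substitute for
Lemma~\ref{lem:last}. To our knowledge the conjecture is still open in general.
The smallest case covered neither by Theorem~\ref{thm:main} nor by the theorem
of Enomoto and Kaneko is $k=l=3$.

\begin{thebibliography}{EKM91}

\bibitem[BC20]{BC20}
\'Edouard Bonnet and Sergio Cabello.
\newblock The Complexity of Mixed-Connectivity.
\newblock arXiv:2010.04799, 2020.

\bibitem[BH67]{BH67}
Lowell~W. Beineke and Frank Harary.
\newblock The Connectivity Function of a Graph.
\newblock {\em Mathematika}, 14(2):197--202, 1967.

\bibitem[Die00]{Die00}
Reinhard Diestel.
\newblock {\em Graph Theory}.
\newblock Graduate Texts in Mathematics. Springer, 2000.

\bibitem[Dir66]{Dir66}
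Gabriel~A. Dirac.
\newblock Short Proof of Menger's Graph Theorem.
\newblock {\em Mathematika}, 13:42--44, 1966.

\bibitem[EK94]{EK94}
Hikoe Enomoto and Atsushi Kaneko.
\newblock The Condition of Beineke and Harary on Edge-disjoint Paths some of
which are Openly Disjoint.
\newblock {\em Tokyo Journal of Mathematics}, 17(2):355--357, 1994.

\bibitem[EKM91]{EKM91}
Yoshimi Egawa, Atsushi Kaneko, and Makoto Matsumoto.
\newblock A Mixed Version of Menger's Theorem.
\newblock {\em Combinatorica}, 11:71--74, 1991.

\bibitem[Esc72]{Esc72}
Fernando Escalante.
\newblock Schnittverb\"ande in Graphen.
\newblock {\em Abhandlungen aus dem Mathematischen Seminar der Universit\"at
Hamburg}, 38:199--220, 1972.

\bibitem[JKS23]{JKS23}
Sebastian~S. Johann, Sven~O. Krumke, and Manuel Streicher.
\newblock On the Mixed Connectivity Conjecture of Beineke and Harary.
\newblock {\em Annals of Operations Research}, 2023.
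\newblock doi:10.1007/s10479-023-05527-8. Our references and comparisons are to
the version arXiv:1908.11621.

\bibitem[Lov76]{Lov76}
L\'aszl\'o Lov\'asz.
\newblock On Two Minimax Theorems in Graph.
\newblock {\em Journal of Combinatorial Theory, Series B}, 21:96--103, 1976.

\bibitem[Mad79]{Mad79}
Wolfgang Mader.
\newblock Connectivity and Edge-connectivity in Finite Graphs.
\newblock In {\em Surveys in Combinatorics}, London Mathematical Society Lecture
Note Series, volume~38, pages 66--95, 1979.

\end{thebibliography}

\end{document}
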